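\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LM}{\mathbb{L}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\second}{\mathrm{II}}
\newcommand{\tame}{\mathcal{T}}
\newcommand{\ann}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Harmonic functions on entire spacelike hypersurfaces]{Bounded harmonic functions on entire spacelike hypersurfaces of constant mean curvature in the Lorentz--Minkowski space}
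\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem at infinity on entire spacelike hypersurfaces of constant mean curvature in $\LM^{m+1}$, $m\ge3$. We solve it in the directions where the hypersurface becomes lightlike at a suitable logarithmic rate, with no negative upper bound on the curvature. This covers every bounded cut of null infinity, however irregular. We also show that a logarithmic rate is needed: every closed subset of the sphere with at least two points, the whole sphere included, is the lightlike set of such a hypersurface on which all bounded harmonic functions are constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $m\ge3$, and let $\LM^{m+1}$ be $\R\times\R^m$ with coordinates $(t,x)$ and scalar product $\langle\cdot,\cdot\rangle=-dt^2+|dx|^2$. An \emph{entire spacelike hypersurface} is the graph $\Sigma=\{(f(x),x)\,;\ x\in\R^m\}$ of a smooth function with $|Df|<1$. We call it \emph{convex} if $f$ is convex. Its position at infinity is recorded by the \emph{null support function}
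\begin{equation}\label{eq:phi}
\varphi(\theta)=\sup_{x\in\R^m}\big(x\cdot\theta-f(x)\big)=\lim_{s\to\infty}\big(s-f(s\theta)\big)\in\R\cup\{+\infty\},\qquad\theta\in\s^{m-1},
\end{equation}
which describes the cut of $\Sigma$ at future null infinity. A coarser invariant is the \emph{lightlike set}
\[
L(\Sigma)=\{\theta\in\s^{m-1}\,;\ f(s\theta)/s\to1\ \text{ as } s\to\infty\}.
\]

Entire hypersurfaces of constant mean curvature are classified by work of Cheng and Yau, Treibergs, Choi and Treibergs, and Bonsante, Seppi and Smillie. We take the mean curvature with respect to the future unit normal, normalized to be $1$ on the unit hyperboloid.

\begin{Theorem}[{\cite{CY,Tr,CT}, \cite[Theorems A and B]{BSS}}]\label{thm:class}
Let $H>0$. Every entire spacelike hypersurface of constant mean curvature $H$ is complete and convex. The map $\Sigma\mapsto\varphi$ is a bijection from the set of these hypersurfaces onto the set of lower semicontinuous functions $\s^{m-1}\to\R\cup\{+\infty\}$ that are finite at two points at least.
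\end{Theorem}

By the Gauss equation, these hypersurfaces are Cartan--Hadamard manifolds of bounded curvature. They include the hyperbolic space, which has a bounded harmonic function for each continuous datum at infinity. They also include the flat cylinder over a hyperbola, which has only the constants.

The problem of reading the function theory of $\Sigma$ from its behaviour at infinity goes back to Choi and Treibergs \cite{CT}, who related it to the size of $L(\Sigma)$. They realized lightlike sets with interior points by hypersurfaces with nonconstant bounded harmonic functions, whereas in dimension two a finite lightlike set leads to the conformal type of the plane; see also \cite{Wan,HTTW}. In dimension two the lightlike set does not determine the answer: the harmonic diffeomorphism of Collin and Rosenberg \cite{CR} is the Gauss map of a parabolic surface whose lightlike set is the whole circle. The product of this surface with $\R^{m-2}$ only has a great circle as lightlike set.

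For $m\ge3$, where conformal methods are not available, two questions have to our knowledge remained open.
\begin{enumerate}[label=(Q\arabic*)]
\item If $L(\Sigma)$ has interior points, or is the whole sphere, must $\Sigma$ carry a nonconstant bounded harmonic function?
\item If $\varphi$ is bounded, or even continuous, is every continuous function on $\s^{m-1}$ the limit at infinity of a harmonic function on $\Sigma$?
\end{enumerate}

The general theory does not answer them. The theorems of Anderson \cite{An83} and Sullivan \cite{Su} require pinched negative curvature, and that of Ancona \cite{Anc} requires a spectral gap and a hyperbolicity condition. The refinements in \cite{Hsu,CHR} allow the curvature to decay, but still need a negative upper bound, at least of order $1/(r^2\ln r)$ at distance $r$ from a fixed point. No such bound is known to follow from the continuity of $\varphi$. Already for surfaces, pinching is tied to the Zygmund class; compare \cite{BS}.

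\subsection{Main results}
We answer (Q2) affirmatively and (Q1) negatively. What separates the two cases is the rate at which $f(s\theta)/s$ tends to $1$.

\begin{Definition}\label{def:tame}
A direction $\theta_0\in\s^{m-1}$ is \emph{tame} for $\Sigma$ if there are $a>2$ and $C>0$ such that
\begin{equation}\label{eq:tame}
f(s\theta)\ge s-\frac{Cs}{(\ln s)^{a}}
\end{equation}
for all $s\ge2$ and all $\theta$ in a neighbourhood of $\theta_0$. The open set of tame directions is denoted by $\tame(\Sigma)$.
\end{Definition}

The existence result does not need the mean curvature to be constant.

\begin{Theorem}\label{thm:main}
Let $\Sigma\subset\LM^{m+1}$, $m\ge3$, be a complete convex entire spacelike hypersurface with bounded mean curvature. For every $g\in C(\s^{m-1})$ that vanishes outside $\tame(\Sigma)$, there is a unique harmonic function $h$ on $\Sigma$ such that
\begin{equation}\label{eq:dirichlet}
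h(f(x),x)-g(x/|x|)\longrightarrow0\qquad\text{as }|x|\to\infty.
\end{equation}
\end{Theorem}

In terms of the null support function, this gives the following.

\begin{Corollary}\label{cor:phi}
Let $\Sigma\subset\LM^{m+1}$, $m\ge3$, be an entire spacelike hypersurface of positive constant mean curvature.
\begin{enumerate}[label=$(\roman*)$]
\item If $\ln(1+|\varphi|)\in L^q(\s^{m-1})$ for some $q>2(m-1)$, in particular if $\varphi$ is bounded or integrable, then \eqref{eq:dirichlet} has a unique harmonic solution for every $g\in C(\s^{m-1})$.
\item If the set $\{\varphi<\infty\}$ is not meagre, in particular if $\varphi$ is finite everywhere, then the space of bounded harmonic functions on $\Sigma$ has infinite dimension.
\end{enumerate}
\end{Corollary}

Let us describe the proof of Theorem~\ref{thm:main}. Convexity forces the direction $x/|x|$ to be almost constant on balls whose radius is comparable to their distance from a base point. This takes the place of a curvature bound. Together with Hardy's inequality, it makes the Green function very small wherever the direction has changed appreciably. The volume of $\Sigma$ may grow exponentially, so this is not yet enough. However, the part of $\Sigma$ over a Euclidean ball of radius $T$ has volume $O(T^m)$, and far outside this part the direction has a very small gradient.

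The weighted estimate we use is Agmon's \cite{Ag}, and playing off-diagonal decay against volume is familiar from the Varopoulos--Carne bound \cite{Va,Carne}. The summability behind the condition $a>2$ is the one in Floyd's boundary \cite{Fl}, for which a Dirichlet problem on groups was studied by Karlsson \cite{Ka}.

\bigskip

We now turn to (Q1). We say that $\Sigma$ is \emph{Liouville} if all its bounded harmonic functions are constant.

\begin{Theorem}\label{thm:liouville}
Let $m\ge3$, $H>0$, and let $L\subseteq\s^{m-1}$ be a closed set with at least two points. There is a Liouville entire spacelike hypersurface $\Sigma$ of constant mean curvature $H$ with $L(\Sigma)=L$ and
\begin{equation}\label{eq:slow}
f(s\theta)\ge s-\frac{Cs}{(\ln s)^{1/(4m)}}\qquad\text{for all }\theta\in L,\ s\ge2.
\end{equation}
\end{Theorem}

For $L=\s^{m-1}$, the Gauss map of this hypersurface is a harmonic diffeomorphism onto the hyperbolic space, by \cite[Theorem 4.8]{CT}. Thus no condition on the lightlike set alone guarantees nonconstant bounded harmonic functions. At the other extreme, a finite lightlike set rules them out.

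\begin{Theorem}\label{thm:finite}
An entire spacelike hypersurface of positive constant mean curvature in $\LM^{m+1}$, $m\ge3$, with finite lightlike set is Liouville.
\end{Theorem}

Comparing \eqref{eq:tame} with \eqref{eq:slow}, we see that the threshold for solvability is a power of the logarithm. We do not determine the optimal power. For constant mean curvature it lies in $[1/(4m),2]$, and in the class of Theorem~\ref{thm:main} it lies in $[1,2]$ (see Remark~\ref{rem:march}).

\bigskip

Section~\ref{sec:prelim} collects the geometric facts used later. In Section~\ref{sec:liouville} we estimate the volume growth and deduce Theorems~\ref{thm:liouville} and~\ref{thm:finite}. Section~\ref{sec:estimates} contains the oscillation and Green function estimates, and Section~\ref{sec:proofs} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:phi} from them.

\subsection*{Notation}
\begin{itemize}[left=0pt]
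\item[$-$] $X=(t,x)$ is a point of $\Sigma$, and $t$, $x$ are also regarded as functions on $\Sigma$. We put $E_0=(1,0)$.
\item[$-$] $D$ is the Euclidean derivative on $\R^m$. The operators $\nabla$, $\Delta$, the distance $d$ and the volume $dv$ refer to the induced metric.
\item[$-$] $r=d(o,\cdot)$ is the distance from a base point $o$, and $B_R=\{r<R\}$. Other geodesic balls are written $B(X,\rho)$.
\item[$-$] $|\cdot|$ denotes the length of a Euclidean or tangent vector, or the volume of a set. For a causal vector, $\|V\|=\sqrt{-\langle V,V\rangle}$.
\item[$-$] $C$ and $c$ are positive constants that may change from line to line. They may depend on $m$, $\Sigma$ and the functions under consideration, but not on the points or on the radii.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Cartan--Hadamard manifolds}
Let $M$ be a complete simply connected $m$-manifold of nonpositive sectional curvature, and let $r$ be the distance from any of its points. The Hessian of $r^2/2$ is bounded below by the metric. Hence balls are convex, $|B_R|\ge cR^m$, and
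\begin{equation}\label{eq:lap}
\Delta r\ge\frac{m-1}{r},\qquad\Delta r^2\ge2m,\qquad\Delta r^{2-m}\le0.
\end{equation}
Integrating $\operatorname{div}(\nabla r/r)\ge(m-2)/r^2$ against $\psi^2$ gives Hardy's inequality \cite{Carron}
\begin{equation}\label{eq:hardy}
\int_M\frac{\psi^2}{r^2}\,dv\le\frac{4}{(m-2)^2}\int_M|\nabla\psi|^2\,dv
\end{equation}
for compactly supported Lipschitz functions $\psi$.

The Hessian bound also yields the monotonicity formula for stationary varifolds (see \cite{An82}). We use it in the following form. If a set $E$ minimizes perimeter in $B(Z,R)$ and $Z$ lies on its reduced boundary, then
\begin{equation}\label{eq:mono}
\Per(E;B(Z,R))\ge\omega_{m-1}R^{m-1},
\end{equation}
where $\omega_{m-1}$ is the volume of the unit ball of $\R^{m-1}$.

\subsection{Convex spacelike hypersurfaces}
Let $\Sigma$ be a complete convex entire spacelike hypersurface with bounded mean curvature. Set
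\[
p=Df,\qquad w=(1-|p|^2)^{-1/2},\qquad N=w\,(1,p).
\]
Then $N$ is the future unit normal and $dv=w^{-1}dx\le dx$. Let $A=dN$ be the shape operator and $\second(\xi,\xi)=\langle A\xi,\xi\rangle\ge0$.

Dilations and vertical translations affect none of our statements. We therefore assume throughout that
\begin{equation}\label{eq:norm}
\tr A\le1,\qquad f(0)=0,
\end{equation}
with $\tr A\equiv1$ if the mean curvature is a positive constant, and we take $o=(0,0)$. By the Gauss equation the sectional curvature lies in $[-1,0]$. In particular, Bishop's comparison theorem gives
\begin{equation}\label{eq:bishop}
|B(X,\rho)|\le Ce^{(m-1)\rho}.
\end{equation}

For a future causal vector $V\ne0$, put $\lambda_V=-\langle X,V\rangle$ and $w_V=-\langle N,V\rangle>0$. The Gauss and Weingarten formulas give
\begin{equation}\label{eq:linear}
|\nabla\lambda_V|^2=w_V^2-\|V\|^2,\qquad\nabla^2\lambda_V=w_V\second,\qquad\nabla w_V=A\nabla\lambda_V.
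\end{equation}
Thus $\lambda_V$ is convex on $\Sigma$ and $|\nabla\ln w_V|\le1$. For $V=E_0$ we have $\lambda_V=t$ and $w_V=w$.

\begin{Lemma}\label{lem:grad}
If $k\in\R$ and $\lambda_V+k\ge0$ on $\Sigma$, then $w_V\le4(\lambda_V+k)+2\|V\|$. Moreover,
\begin{equation}\label{eq:wbound}
w\le C(1+|x|).
\end{equation}
\end{Lemma}

\begin{proof}
Follow the geodesic of length $1/2$ that leaves $X$ in the direction of $-\nabla\lambda_V$, or in any direction if this vector vanishes. Along it $w_V\le2w_V(X)$. By Taylor's formula and $|\nabla\lambda_V|\ge w_V-\|V\|$, at $X$ we get
\[
0\le\lambda_V+k-\tfrac12|\nabla\lambda_V|+\tfrac14w_V\le\lambda_V+k-\tfrac14w_V+\tfrac12\|V\|.
\]
This is the first claim. Now take $V=N(o)$. By convexity, $\lambda_V=w(o)(f(x)-p(o)\cdot x)$ is nonnegative, and it is at most $2w(o)|x|$. Since $w_V=w\,w(o)(1-p\cdot p(o))\ge cw$, we obtain \eqref{eq:wbound}.
\end{proof}

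We record two elementary inequalities. For $\theta\in\s^{m-1}$ and a tangent vector $\xi$,
\begin{equation}\label{eq:elem}
|p-\theta|^2\le2(1-p\cdot\theta),\qquad|dx(\xi)-dt(\xi)\theta|\le|\xi|+|p-\theta|\,|dt(\xi)|.
\end{equation}
The first follows from $|p|<1$. For the second, write $\zeta=dx(\xi)$, so that $dt(\xi)=p\cdot\zeta$, and observe that
\[
|\zeta-(p\cdot\zeta)p|^2=|\zeta|^2-(2-|p|^2)(p\cdot\zeta)^2\le|\zeta|^2-(p\cdot\zeta)^2=|\xi|^2.
\]

\subsection{Distance from the light cone}
For $x\neq0$ define
\[
\sigma=\frac{x}{|x|},\qquad\delta=|x|-f(x)>0,\qquad\eta=\sqrt{\frac{2\delta}{|x|}}.
\]
The next lemma compares the intrinsic distance with these quantities.

\begin{Lemma}\label{lem:cone}
Let $C_0=2w(o)$. On $\Sigma\setminus\{o\}$ we have
\begin{equation}\label{eq:cone}
r\le|x|,\qquad\delta\le C_0r,\qquad\frac{r}{|x|}\le\eta\le\sqrt{\frac{2C_0r}{|x|}},
\end{equation}
and, for every tangent vector $\xi$,
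\begin{equation}\label{eq:dsigma}
|d\sigma(\xi)|\le\frac{|\xi|+\eta\,|dt(\xi)|}{|x|}.
\end{equation}
\end{Lemma}

\begin{proof}
By Jensen's inequality, the curve $s\mapsto(f(sx),sx)$, $s\in[0,1]$, has length at most $\sqrt{|x|^2-f(x)^2}$. Hence $r\le|x|$ and $r^2\le2|x|\delta=\eta^2|x|^2$.

Along a unit speed geodesic from $o$ the function $t$ is convex, so $t'\ge-|\nabla t(o)|$. Since $|x'|=\sqrt{1+t'^2}$ and $y\mapsto\sqrt{1+y^2}-y$ is decreasing,
\[
|x'|-t'\le w(o)+|\nabla t(o)|\le C_0.
\]
Integrating, we get $\delta\le C_0r$, and \eqref{eq:cone} follows.

By convexity $0=f(0)\ge f(x)-p\cdot x$, that is, $1-p\cdot\sigma\le\delta/|x|$. So $|p-\sigma|\le\eta$ by \eqref{eq:elem}. Finally, $|x|\,d\sigma(\xi)$ is the component of $dx(\xi)$ orthogonal to $\sigma$. Thus \eqref{eq:dsigma} follows from \eqref{eq:elem} with $\theta=\sigma$.
\end{proof}

\section{Proofs of Theorem \ref{thm:liouville} and Theorem \ref{thm:finite}}\label{sec:liouville}

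We first show that a Cartan--Hadamard manifold with almost Euclidean volume growth is Liouville, and then bound the volume of $\Sigma$ in terms of $\varphi$. For exactly Euclidean growth, the Poincar\'e inequality below is a special case of a theorem of Semmes \cite{Se}. We need an explicit constant, so we give a direct proof.

\begin{Lemma}\label{lem:poincare}
Let $M$ be a Cartan--Hadamard $m$-manifold, let $h\in C^\infty(M)$, and let $\mu$ be a median of $h$ on $B_R$. Then, with $C=C(m)$,
\[
\int_{B_R}|h-\mu|\,dv\le CR^{1-m}|B_R|\int_{B_{3R}}|\nabla h|\,dv.
\]
\end{Lemma}

\begin{proof}
By the coarea formula it is enough to prove that every set $E$ with $P:=\Per(E;B_{3R})<\infty$ satisfies
\begin{equation}\label{eq:reliso}
\min\{|B_R\cap E|,|B_R\setminus E|\}\le CR^{1-m}|B_R|\,P.
\end{equation}
This is clear if $P\ge\omega_{m-1}R^{m-1}$, so assume the opposite.

Let $E'$ minimize $\Per(\cdot\,;B_{3R})$ among the sets that coincide with $E$ outside $B_{2R}$. Its perimeter in $B_{3R}$ is at most $P$, so by \eqref{eq:mono} its reduced boundary misses $B_R$. Up to a null set, $E'$ then either contains $B_R$ or is disjoint from it. Consequently the symmetric difference $\Omega\subseteq B_{2R}$ of $E$ and $E'$ contains one of the two sets in \eqref{eq:reliso}, again up to a null set. By \eqref{eq:lap} and the divergence theorem,
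\[
m|\Omega|\le\int_\Omega\Delta(r^2/2)\,dv\le2R\Per(\Omega)\le4RP.
\]
Since $|B_R|\ge cR^m$, this proves \eqref{eq:reliso}.
\end{proof}

\begin{Lemma}\label{lem:liouville}
Let $M$ be a Cartan--Hadamard $m$-manifold with $|B_R|\le CR^m(\ln R)^\gamma$ for all large $R$, where $0\le\gamma<1/4$. Then $M$ is Liouville.
\end{Lemma}

\begin{proof}
Suppose that $h$ is harmonic and nonconstant, with $|h|\le1$. For $\mu\in\R$ put
\[
I_\mu(\rho)=\rho^{1-m}\int_{\partial B_\rho}(h-\mu)^2,\qquad\mathcal E(\rho)=\int_{B_\rho}|\nabla h|^2\,dv.
\]
By \eqref{eq:lap} and the divergence theorem,
\begin{equation}\label{eq:Imono}
I_\mu'(\rho)\ge2\rho^{1-m}\mathcal E(\rho)\ge0.
\end{equation}
By the maximum principle, $h$ is nonconstant on some sphere $\partial B_{\rho_1}$. Hence $I_\mu(\rho)\ge c$ for all $\rho\ge\rho_1$, with $c$ independent of $\mu$.

Let $R$ be large and let $\mu\in[-1,1]$ be a median of $h$ on $B_R$. Lemma~\ref{lem:poincare} and the Cauchy--Schwarz inequality give
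\[
cR^m\le\int_{B_R}(h-\mu)^2\,dv\le2\int_{B_R}|h-\mu|\,dv\le CR^{1+m/2}(\ln R)^{3\gamma/2}\,\mathcal E(3R)^{1/2}.
\]
So $\mathcal E(\rho)\ge c\rho^{m-2}(\ln\rho)^{-3\gamma}$ for large $\rho$, and \eqref{eq:Imono} yields $I_0(\rho)\ge c(\ln\rho)^{1-3\gamma}$. Therefore
\[
|B_R|\ge\int_{B_R}h^2\,dv\ge cR^m(\ln R)^{1-3\gamma}
\]
for large $R$. Since $1-3\gamma>\gamma$, this is a contradiction.
\end{proof}

In the rest of this section $\Sigma$ has constant mean curvature, with $\tr A\equiv1$ and $f(0)=0$. In particular $\varphi\ge0$. Put $F=\{\varphi<\infty\}$, and for $\theta\in F$ set
\[
\ell_\theta(t,x)=t-x\cdot\theta+\varphi(\theta),\qquad w_\theta=w\,(1-p\cdot\theta).
\]
The affine function $\ell_\theta$ is defined on all of $\LM^{m+1}$ and is nonnegative on $\Sigma$. Applying \eqref{eq:linear} and Lemma~\ref{lem:grad} to the null vector $V=(1,\theta)$, we see that $\ell_\theta$ is convex on $\Sigma$ and
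\begin{equation}\label{eq:wtheta}
\frac1{2w}\le w_\theta=|\nabla\ell_\theta|\le4\ell_\theta.
\end{equation}
Here the first inequality is $w^2(1-|p|)\ge1/2$.

The next lemma is the known upper bound for the cosmological time on $\Sigma$ (see \cite{ABBZ,BSS}). We include its short proof.

\begin{Lemma}\label{lem:height}
Let $Z\in\LM^{m+1}$ satisfy $\ell_\theta(Z)\ge0$ for all $\theta\in F$. If $X\in\Sigma$ and $X-Z$ is future timelike, then $\|X-Z\|\le m$.
\end{Lemma}

\begin{proof}
Replacing $Z=(z_0,z)$ by $Z+\varepsilon E_0$, we may assume $\ell_\theta(Z)>0$ for all $\theta\in F$. We claim that $Q=\Sigma\cap\{t\ge z_0+|x-z|\}$ is compact. Otherwise it contains points over $x_j$ with $|x_j|\to\infty$ and $x_j/|x_j|\to\theta$. For every $y\in\R^m$ we then have
\[
f(y)\ge f(x_j)-|x_j-y|\ge z_0+|x_j-z|-|x_j-y|\longrightarrow z_0+(y-z)\cdot\theta.
\]
So $\varphi(\theta)\le z\cdot\theta-z_0$. This means that $\theta\in F$ and $\ell_\theta(Z)\le0$, a contradiction.

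The function $\psi=-\langle X-Z,X-Z\rangle$ therefore attains a positive maximum on $Q$, at an interior point. There $X-Z=\sqrt\psi\,N$. Since $\Delta X=N$, we get $0\ge\Delta\psi=-2m+2\sqrt\psi$ at that point.
\end{proof}

\begin{Lemma}\label{lem:cover}
The sets $\Sigma_\theta=\{X\in\Sigma\,;\ w\,\ell_\theta\le8m^2\}$, $\theta\in F$, cover $\Sigma$.
\end{Lemma}

\begin{proof}
Fix $X\in\Sigma$ and let $V=N+32m^2w^{-1}E_0$, evaluated at $X$. Then $\|V\|^2>64m^2$. By Lemma~\ref{lem:height}, the point $Z=X-V/8$ has $\ell_\theta(Z)<0$ for some $\theta\in F$. Using \eqref{eq:wtheta}, we obtain
\[
8\ell_\theta(X)<w_\theta+32m^2w^{-1}\le4\ell_\theta(X)+32m^2w^{-1}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:volume}
Let $R>0$ and $0<\epsilon\le1$. Assume that any two distinct points of
\[
F_R=\{\theta\,;\ \varphi(\theta)\le8m^2+C_0R\}
\]
are at distance at least $\epsilon$. Then $|B_R|\le C\epsilon^{2-2m}R^m$, with $C=C(m)$.
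\end{Proposition}

\begin{proof}
If $X\in\Sigma_\theta\cap B_R$, then \eqref{eq:cone} gives
\[
\varphi(\theta)=\ell_\theta(X)+x\cdot\theta-t\le8m^2+C_0R.
\]
Hence $B_R$ is covered by the sets $\Sigma_\theta$ with $\theta\in F_R$, and there are at most $C\epsilon^{1-m}$ of them. Fix $\theta\in F_R$. It remains to prove that
\begin{equation}\label{eq:onepiece}
|\Sigma_\theta\cap B_R|\le C\epsilon^{1-m}R^m.
\end{equation}

\medskip\noindent\textit{Step 1: on the convex set $P=\{\ell_\theta\le8m^2\}\cap B_R$, which contains $\Sigma_\theta\cap B_R$, we have $w\,w_\theta\le C\epsilon^{-2}$.}

\smallskip
A point $X\in P$ lies in $\Sigma_{\theta'}$ for some $\theta'\in F_R$. If $\theta'=\theta$, then $w\,w_\theta\le32m^2$ by \eqref{eq:wtheta}. Suppose $\theta'\ne\theta$. By \eqref{eq:wtheta}, both $w_\theta$ and $w_{\theta'}$ are at most $32m^2$ at $X$. Then \eqref{eq:elem} gives
\[
\epsilon\le|\theta-p|+|p-\theta'|\le\sqrt{2w_\theta/w}+\sqrt{2w_{\theta'}/w}\le Cw^{-1/2},
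\]
and the claim follows.

\medskip\noindent\textit{Step 2: proof of \eqref{eq:onepiece}.}

\smallskip
Let $y=x-(x\cdot\theta)\theta\in\theta^\perp$. By \eqref{eq:elem}, the bound $|dt(\xi)|\le w|\xi|$ and Step 1, on $P$ we have
\[
|dy(\xi)|\le\big(1+\sqrt{2w\,w_\theta}\big)|\xi|\le C\epsilon^{-1}|\xi|.
\]
As $P$ is convex, $y(P)$ has diameter at most $CR/\epsilon$. By \eqref{eq:wtheta}, the values of $\ln\ell_\theta$ on $B_R$ lie in an interval of length $8R$.

The derivative of $\ell_\theta(f(x),x)$ in the direction $\theta$ is $p\cdot\theta-1<0$. So $(\ell_\theta,y)$ are global coordinates on $\Sigma$, in which $dv=w_\theta^{-1}\,d\ell_\theta\,dy$. On $\Sigma_\theta$ we have $w_\theta^{-1}\le2w\le16m^2/\ell_\theta$. Integration gives
\[
|\Sigma_\theta\cap B_R|\le16m^2\cdot8R\cdot C(R/\epsilon)^{m-1},
\]
which is \eqref{eq:onepiece}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
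The set $F$ is contained in $L(\Sigma)$, hence finite. Proposition~\ref{prop:volume} applies with $\epsilon$ independent of $R$, and we conclude by Lemma~\ref{lem:liouville} with $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
After a dilation we may assume $H=1/m$. Choose finite sets $L_0\subseteq L_1\subseteq\dots\subseteq L$ such that $L_k$ is a maximal $2^{-k}$-separated subset of $L$, and put $L_{-1}=\emptyset$. Define
\[
M_k=\exp(2^{8mk}),\qquad
\varphi_0=\begin{cases}M_k&\text{on }L_k\setminus L_{k-1},\ k\ge0,\\+\infty&\text{elsewhere.}\end{cases}
\]
The sublevel sets of $\varphi_0$ are finite, so $\varphi_0$ is lower semicontinuous. It is finite at two points at least. Let $\Sigma$ be the hypersurface given by Theorem~\ref{thm:class}, translated so that $f(0)=0$. Its null support function $\varphi$ differs from $\varphi_0$ by a constant.

For large $R$ we have $F_R\subseteq L_k$, where $k$ is the largest index with $M_k\le2C_0R$. Thus Proposition~\ref{prop:volume} applies with $\epsilon=2^{-k}\ge c(\ln R)^{-1/(8m)}$, and gives
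\[
|B_R|\le CR^m(\ln R)^{(m-1)/(4m)}.
\]
By Lemma~\ref{lem:liouville}, $\Sigma$ is Liouville.

Let $\theta\in L$, let $s$ be large, and let $k$ be the largest index with $M_k\le\sqrt s$. Then $2^{-k}\le C(\ln s)^{-1/(8m)}$. Pick $\theta'\in L_k$ with $|\theta-\theta'|\le2^{-k}$. By \eqref{eq:phi},
\begin{equation}\label{eq:lower}
f(s\theta)\ge s\,\theta\cdot\theta'-\varphi(\theta')=s-\tfrac s2|\theta-\theta'|^2-\varphi(\theta').
\end{equation}
Since $\varphi(\theta')\le\sqrt s+C$, this proves \eqref{eq:slow}, and in particular $L\subseteq L(\Sigma)$.

If $\theta\notin L$, there is $\varepsilon>0$ such that $\theta\cdot\theta'\le1-\varepsilon$ for all $\theta'\in L$. As $\varphi\ge0$, the point $Z=((1-\varepsilon)s,s\theta)$ satisfies the hypothesis of Lemma~\ref{lem:height}. Hence $f(s\theta)\le(1-\varepsilon)s+m$ for all $s>0$, and $\theta\notin L(\Sigma)$.
\end{proof}

\section{Main estimates}\label{sec:estimates}

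From now on $\Sigma$ is as in Theorem~\ref{thm:main}, normalized by \eqref{eq:norm}. In this section $g$ is a smooth function with compact support in $\tame(\Sigma)$. By compactness there is $a>2$ such that
\begin{equation}\label{eq:etatame}
\eta\le C(\ln|x|)^{-a/2}\qquad\text{whenever }\sigma\in\supp g\text{ and }|x|\ge2.
\end{equation}
We fix $b$ with $1<b<a/2$, and a function $u\in C^\infty(\Sigma)$ such that $u=g(\sigma)$ for $|x|\ge1$. Our aim is to show that solving the Dirichlet problem with datum $u$ on a large ball changes $u$ very little far from $o$.

\subsection{Oscillation estimates}
We need one bound for $u$ at unit scale and one at the scale of $r$.

\begin{Proposition}\label{prop:osc}
The function $u$ has the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item On $\Sigma$ we have $|\nabla u|\le C\sqrt{\dfrac{1+r}{1+|x|}}\le C$.
\item There is $\rho_0$ such that, if $\rho=r(X)\ge\rho_0$ and $d(X,Y)\le\rho/2$, then
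\[
|u(X)-u(Y)|\le C(\ln\rho)^{-b}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
For $|x|\ge1$, the inequalities \eqref{eq:dsigma}, $|\nabla t|\le w$ and \eqref{eq:wbound} give $|\nabla u|\le C(|x|^{-1}+\eta)$. So $(i)$ follows from \eqref{eq:cone}.

For $(ii)$, parametrize the geodesic from $X$ to $Y$ by arclength, and denote derivatives along it by a prime. On this geodesic $\rho/2\le r\le3\rho/2$, hence $|x|\ge\rho/2$. At the points where $\sigma\notin\supp g$ we have $u'=0$.

Consider a point where $\sigma\in\supp g$. By \eqref{eq:etatame} we have $\eta\le C(\ln\rho)^{-a/2}$, and this is at most $1$ if $\rho_0$ is large. Hence $t=|x|(1-\eta^2/2)$ satisfies $|x|\ge t\ge|x|/2\ge\rho/4$. Set $\beta=1-2b/a\in(0,1)$. Using both bounds for $\eta$ in \eqref{eq:cone}, we find
\[
\frac1{|x|}\le\frac\eta r\le\frac{C(\ln\rho)^{-b}}{\rho},\qquad
\eta=\eta^{2b/a}\,\eta^{\beta}\le C(\ln\rho)^{-b}\Big(\frac\rho t\Big)^{\beta/2}.
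\]
By \eqref{eq:dsigma}, along the whole geodesic we therefore have
\[
|u'|\le C(\ln\rho)^{-b}\Big(\frac1\rho+\mathbf 1_{\{t\ge\rho/4\}}\Big(\frac\rho t\Big)^{\beta/2}\frac{|t'|}{t}\Big).
\]
The geodesic has length at most $\rho/2$. Since $t$ is convex along it, it splits into at most two arcs on which $t$ is monotone. Thus
\[
|u(X)-u(Y)|\le C(\ln\rho)^{-b}\Big(\frac12+2\int_{\rho/4}^\infty\Big(\frac\rho t\Big)^{\beta/2}\frac{dt}t\Big).
\]
The last integral is finite and independent of $\rho$.
\end{proof}

\subsection{Green function estimates}
Let $R$ be large, in particular $\sqrt R\ge\rho_0$. Fix a point $X_0$ with $R\le r(X_0)\le R^2$, and consider the smooth connected domain
\[
\ann=\{\sqrt R<r<R^4\},
\]
which contains $B(X_0,3)$. Let $G>0$ be the Green function of $\ann$ with pole $X_0$ and zero boundary values. Comparing with $d(X_0,\cdot)^{2-m}$ and with $(R^8-r^2)/(2m)$, by \eqref{eq:lap} we get
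\begin{equation}\label{eq:G}
G\le c_m\,d(X_0,\cdot)^{2-m},\qquad\int_\ann G\,dv\le\frac{R^8}{2m},
\end{equation}
where $c_m$ is the constant in the Euclidean Green function.

For $Y\in\overline\ann$ define
\[
\Phi(Y)=\frac{m-2}{4}\,\inf_\Gamma\int_\Gamma\frac{ds}{r},
\]
where $\Gamma$ ranges over the paths in $\overline\ann$ that join $\overline{B(X_0,2)}$ to $Y$. This function is Lipschitz, vanishes on $B(X_0,2)$, and satisfies $|\nabla\Phi|\le(m-2)/(4r)$ almost everywhere. It controls both the oscillation of $u$ and the decay of $G$.

\begin{Lemma}\label{lem:green}
With constants independent of $R$ and $X_0$, we have
\begin{gather}
|u-u(X_0)|\le C_*(\ln R)^{-b}(1+\Phi)\qquad\text{on }\overline\ann,\label{eq:uPhi}\\
\int_{\ann\setminus B(X_0,2)}e^{2\Phi}|\nabla G|^2\,dv\le C,\label{eq:agmon}\\
\int_{\ann\setminus B(X_0,2)}|\nabla G|\,dv\le CR^6.\label{eq:L1}
\end{gather}
\end{Lemma}

\begin{proof}
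An arc of length $l$ starting at $Y$ has $\int ds/r\ge\ln(1+l/r(Y))$. So an arc with $\int ds/r\le\ln(3/2)$ stays within distance $r(Y)/2$ of $Y$. If it lies in $\overline\ann$, then by Proposition~\ref{prop:osc} the values of $u$ at its endpoints differ by at most $C(\ln R)^{-b}$. The same bound holds between $X_0$ and any point of $\overline{B(X_0,2)}$. Cutting a path $\Gamma$ into such arcs gives \eqref{eq:uPhi}.

For \eqref{eq:agmon}, take a Lipschitz function $0\le\chi\le1$ with $|\nabla\chi|\le1$, equal to $0$ on $B(X_0,1)$ and to $1$ outside $B(X_0,2)$. Put $\vartheta=\chi e^\Phi$. Testing $\Delta G=0$ with $\vartheta^2G$, we obtain
\[
J:=\int_\ann|\nabla(\vartheta G)|^2\,dv=\int_\ann G^2|\nabla\vartheta|^2\,dv.
\]
The contribution of $B(X_0,2)$ to the last integral is at most $C$, by \eqref{eq:G} and \eqref{eq:bishop}. Outside this ball $|\nabla\vartheta|\le(m-2)\vartheta/(4r)$. Hence \eqref{eq:hardy} gives
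\[
J\le C+\frac{(m-2)^2}{16}\int_\ann\frac{(\vartheta G)^2}{r^2}\,dv\le C+\frac J4.
\]
So $J\le C$, and $\int_\ann\vartheta^2|\nabla G|^2\,dv\le4J\le C$.

For \eqref{eq:L1}, note that $G\le c_m$ outside $B(X_0,2)$. The flux of $\nabla G$ through each regular level set of $G$ has absolute value $1$. With $\varepsilon=R^{-4}$, the coarea formula therefore gives
\[
\int_{\{G\le c_m\}}G^{\varepsilon-1}|\nabla G|^2\,dv=\int_0^{c_m}s^{\varepsilon-1}\,ds\le CR^4.
\]
On the other hand, $|\ann|^\varepsilon\le C$ by \eqref{eq:bishop}. So H\"older's inequality and \eqref{eq:G} yield
\[
\int_\ann G^{1-\varepsilon}\,dv\le\Big(\int_\ann G\,dv\Big)^{1-\varepsilon}|\ann|^\varepsilon\le CR^8.
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:L1}.
\end{proof}

We can now prove the main estimate.

\begin{Proposition}\label{prop:block}
There are $R_0>1$ and $C$ with the following property. Let $R\ge R_0$, and let $h_R$ be the harmonic function on $B_{R^4}$ with boundary values $u$. Then
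\[
|h_R-u|\le C(\ln R)^{1-b}\qquad\text{on }\{R\le r\le R^2\}.
\]
\end{Proposition}

\begin{proof}
Fix $X_0$ with $R\le r(X_0)\le R^2$, and let $\ann$, $G$ and $\Phi$ be as above.

\medskip\noindent\textit{Step 1: reduction to the annulus.}

\smallskip
Let $\tilde h$ be the harmonic function on $\ann$ with boundary values $u$. It coincides with $h_R$ on the outer sphere, and differs from it by at most $2\sup|u|$ on the inner one. Since $r^{2-m}$ is superharmonic and $m\ge3$,
\begin{equation}\label{eq:step1}
|h_R(X_0)-\tilde h(X_0)|\le2\sup|u|\,\Big(\frac{\sqrt R}{r(X_0)}\Big)^{m-2}\le CR^{-1/2}.
\end{equation}

\medskip\noindent\textit{Step 2: truncation.}

\smallskip
Set $K=9m+1$ and
\begin{gather*}
E=\{Y\in\ann\,;\ \Phi(Y)>K\ln R\},\qquad\kappa=C_*(\ln R)^{-b}(1+K\ln R),\\
\zeta=\big(|u-u(X_0)|-\kappa\big)_+.
\end{gather*}
By \eqref{eq:uPhi}, the Lipschitz function $\zeta$ vanishes on $\ann\setminus E$, and in particular on $B(X_0,2)$. Let $\nu$ be the outer normal of $\ann$. The harmonic measure of $X_0$ is the probability measure with density $-\partial_\nu G$ on $\partial\ann$, so
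\[
|\tilde h(X_0)-u(X_0)|\le\kappa-\int_{\partial\ann}\zeta\,\partial_\nu G=\kappa-\int_\ann\langle\nabla\zeta,\nabla G\rangle\,dv.
\]
Since $|\nabla\zeta|\le|\nabla u|$, we obtain
\begin{equation}\label{eq:step2}
|\tilde h(X_0)-u(X_0)|\le\kappa+\int_E|\nabla u|\,|\nabla G|\,dv.
\end{equation}

\medskip\noindent\textit{Step 3: conclusion.}

\smallskip
Split $E$ into $E_1=E\cap\{|x|\le R^{18}\}$ and $E_2=E\setminus E_1$. As $dv\le dx$, we have $|E_1|\le CR^{18m}$. On $E_1$ we use $|\nabla u|\le C$, $e^\Phi\ge R^K$ and \eqref{eq:agmon}, which give
\[
\int_{E_1}|\nabla u|\,|\nabla G|\,dv\le C|E_1|^{1/2}\Big(\int_E|\nabla G|^2\,dv\Big)^{1/2}\le CR^{9m-K}=\frac CR.
\]
On $E_2$ we have $r\le R^4$ and $|x|\ge R^{18}$, so $|\nabla u|\le CR^{-7}$ by Proposition~\ref{prop:osc}. By \eqref{eq:L1},
\[
\int_{E_2}|\nabla u|\,|\nabla G|\,dv\le\frac CR.
\]
Since $\kappa\le C(\ln R)^{1-b}$, the claim follows from \eqref{eq:step1} and \eqref{eq:step2}.
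\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:phi}}\label{sec:proofs}

The errors in Proposition~\ref{prop:block} are summable when the radius is squared at each step. This gives the solution as a limit along an exhaustion by balls.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The difference of two solutions tends to $0$ at infinity, so uniqueness follows from the maximum principle. For the same reason, every solution satisfies $\sup|h|\le\sup|g|$.

Assume first that $g$ is smooth with compact support in $\tame(\Sigma)$, and let $u$ and $b$ be as in Section~\ref{sec:estimates}. Put $R_j=R_0^{2^j}$. Let $h_j=h_{R_j}$ be the harmonic function on $B_{R_{j+2}}$ with boundary values $u$. By Proposition~\ref{prop:block},
\begin{equation}\label{eq:hj}
|h_j-u|\le\varepsilon_j:=C\,2^{(1-b)j}\qquad\text{on }\{R_j\le r\le R_{j+1}\}.
\end{equation}
On $\partial B_{R_{j+2}}$ we have $h_j=u$, while $|h_{j+1}-u|\le\varepsilon_{j+1}$ by \eqref{eq:hj}. The maximum principle gives
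\[
|h_{j+1}-h_j|\le\varepsilon_{j+1}\qquad\text{on }B_{R_{j+2}}.
\]
Since $b>1$, the series $\sum\varepsilon_j$ converges. Hence $h_j$ converges locally uniformly to a harmonic function $h$, and
\[
|h-u|\le\sum_{i\ge j}\varepsilon_i\le C(\ln r)^{1-b}\qquad\text{on }\{R_j\le r\le R_{j+1}\}.
\]
As $\Sigma$ is complete, $r\to\infty$ when $|x|\to\infty$. So $h$ satisfies \eqref{eq:dirichlet}.

A continuous function $g$ that vanishes outside $\tame(\Sigma)$ is a uniform limit of smooth functions $g_k$ with compact support in $\tame(\Sigma)$. By the first paragraph, the corresponding solutions converge uniformly on $\Sigma$. Their limit is harmonic and satisfies \eqref{eq:dirichlet}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phi}]
By Theorem~\ref{thm:class}, $\Sigma$ satisfies the hypotheses of Theorem~\ref{thm:main}.

In case $(i)$, Chebyshev's inequality shows that the set $\{\varphi>\sqrt s\}$ has measure at most $C(\ln s)^{-q}$. So for large $s$ and every $\theta\in\s^{m-1}$, there is $\theta'$ with
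\[
\varphi(\theta')\le\sqrt s,\qquad|\theta-\theta'|\le C(\ln s)^{-q/(m-1)}.
\]
The computation \eqref{eq:lower} gives \eqref{eq:tame} with $a=2q/(m-1)>2$. Hence $\tame(\Sigma)=\s^{m-1}$, and Theorem~\ref{thm:main} applies to every continuous $g$.

In case $(ii)$, the set $\{\varphi<\infty\}$ is the union of the closed sets $\{\varphi\le k\}$, $k\in\mathbb N$. One of them must contain a nonempty open set $\Omega$. There $f(s\theta)\ge s-k$, so $\Omega\subseteq\tame(\Sigma)$. By Theorem~\ref{thm:main}, the continuous functions with compact support in $\Omega$ inject linearly into the bounded harmonic functions on $\Sigma$.
\end{proof}

\begin{Remark}\label{rem:march}
Theorem~\ref{thm:main} fails if $a=1$ is allowed in Definition~\ref{def:tame}. Let $f(x)=f_0(|x|)$, where $f_0$ is smooth, even and convex, with $|f_0'|<1$ and $f_0'(s)=1-1/\ln s$ for large $s$. Then $s-f_0(s)\sim s/\ln s$, and the principal curvatures $w^3f_0''$ and $wf_0'/s$ are bounded. The induced metric is $dr^2+s^2g_{\s^{m-1}}$ with $dr/ds\sim\sqrt{2/\ln s}$, so it is complete.

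By March's criterion \cite{Ma}, such a rotationally symmetric manifold has a nonconstant bounded harmonic function if and only if
\[
\int_1^\infty s(r)^{m-3}\Big(\int_r^\infty s(\rho)^{1-m}\,d\rho\Big)dr<\infty.
\]
In the present case this integral diverges like $\int^\infty ds/(s\ln s)$. Hence $\Sigma$ is Liouville.
\end{Remark}

\end{document}
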